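\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\bba}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}

\begin{document}

\title{Three inequalities for the Newton polytope of a Kronecker product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panova and Zhao proved that the Kronecker product of a three-row and a two-row Schur function has a saturated Newton polytope in three variables. We give a short proof, based on the Littlewood--Richardson rule, which works in any number of variables. It shows that three explicit linear inequalities decide which monomials occur.
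\end{abstract}

\maketitle

\section{Introduction}

For partitions $\la,\mu,\nu$ of $n$, the Kronecker coefficient $g(\la,\mu,\nu)$ is the multiplicity of the irreducible $S_n$-character $\chi^\nu$ in $\chi^\la\chi^\mu$. These numbers are the Schur coefficients of the \emph{Kronecker product}
\[
s_\la*s_\mu=\sum_{\nu\vdash n} g(\la,\mu,\nu)\,s_\nu .
\]
It is $\mathsf{NP}$-hard to tell whether a given Schur function occurs in this sum~\cite{IMW}. Monical, Tokcan and Yong~\cite{MTY} proposed that the monomials which occur follow a simple geometric pattern.

\begin{Def}
For a symmetric function $f$, let $M_k(f)\subset\mathbb{Z}^k$ be the set of exponent vectors of the monomials of $f(x_1,\ldots,x_k)$. This polynomial has a \emph{saturated Newton polytope} (SNP) if every integer point of the convex hull of $M_k(f)$ belongs to $M_k(f)$.
\end{Def}

\subsection{SNP for three rows and two rows}

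\begin{conj}[\cite{MTY}]\label{conj:snp}
The polynomial $s_\la*s_\mu(x_1,\ldots,x_k)$ has SNP for all $\la,\mu\vdash n$ and all $k$.
\end{conj}

The main theorem of Panova and Zhao~\cite[Theorem~1.5]{PZ} is the case $\ell(\la)\le3$, $\ell(\mu)\le 2$, $k=3$. They also treat all $k$ for these shapes when $\la_1\ge\mu_1$ \cite[Theorem~1.4]{PZ}. The following statement contains both results.

\begin{thm}\label{thm:main}
If $\la,\mu\vdash n$ satisfy $\ell(\la)\le 3$ and $\ell(\mu)\le2$, then $s_\la*s_\mu(x_1,\ldots,x_k)$ has SNP for every $k\ge1$.
\end{thm}

We prove it by finding all the monomials. Write $\la\cap\mu$ for the partition with parts $\min\{\la_i,\mu_i\}$.

\begin{thm}\label{thm:support}
Let $\la,\mu$ be as in Theorem~\ref{thm:main}, and let $\bba=(a_1\ge a_2\ge\cdots)$ be a partition of $n$. The monomial $x^\bba$ occurs in $s_\la*s_\mu$ if and only if
\begin{align}
a_1&\le|\la\cap\mu|,\label{eq:1}\\
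a_1+a_2&\le\la_1+\la_2+\mu_2,\label{eq:2}\\
2a_1+a_2&\le 2\la_1+\la_2+\mu_1.\label{eq:3}
\end{align}
\end{thm}

The proof in~\cite{PZ} handles $\la_1\ge\mu_1$ with a formula of Rosas~\cite{Ros}. In the remaining case it attaches an auxiliary polytope to each exponent vector, using the solution of Horn's problem for partitions with six parts. It then classifies the possible vertices and rounds them, case by case, to half-integer and finally to integer points. None of these steps is needed here. The three inequalities come from reading the first three rows of a Littlewood--Richardson tableau. For the converse we exhibit the few monomials that are maximal in dominance order, and these force all the others.

\subsection{Positivity implications}
The same argument finds all partitions that are maximal in dominance order among those $\nu$ with $g(\la,\mu,\nu)>0$. There are exactly $1+\max\{0,\mu_2-\la_1\}$ of them, and they are listed in Corollary~\ref{cor:max}.

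\subsection{Earlier work}
We start, as~\cite{PZ} does, from the classical expression for a monomial coefficient of $s_\la*s_\mu$ in terms of Littlewood--Richardson coefficients; see \cite[2.9.17]{JK} and \cite[\S3]{AV}. Deducing SNP from a single dominant term is an idea of~\cite{MTY}, also used in~\cite{PZ}.

The necessity of the three inequalities is not new, although we prove it directly. Inequality~\eqref{eq:1} is the first-row bound of Dvir~\cite{Dvi} and Clausen and Meier~\cite{CM}, and our choice of $\la\cap\mu$ in Case~1 of Section~\ref{s:int} follows their work. For $\ell(\bba)\le3$, inequalities \eqref{eq:2} and \eqref{eq:3} are among those which Franz~\cite{Fra} and Higuchi~\cite{Hig} found for the moment polytope of $\mathbb{C}^3\otimes\mathbb{C}^3\otimes\mathbb{C}^3$. They belong to the third and seventh families in \cite[Theorem~1]{Hig}, and that list suggested the statement of Theorem~\ref{thm:support}. Morelli~\cite{Mor} has recently extended those families to partitions of any length by adding up Horn inequalities, an argument close in spirit to Section~\ref{s:weyl}. A moment polytope detects positivity only after rescaling the partitions, so it does not by itself give SNP. To our knowledge, the sufficiency in Theorem~\ref{thm:support} is new.

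\subsection{Paper outline}
Section~\ref{s:def} collects standard facts. The two directions of Theorem~\ref{thm:support} are proved in Sections~\ref{s:weyl} and~\ref{s:int}, and Theorem~\ref{thm:main} is deduced at the end of Section~\ref{s:int}. Section~\ref{s:pos} lists the maximal constituents, and Section~\ref{s:final} contains two remarks.

\section{Definitions and tools}\label{s:def}

\subsection{Tableaux}
The facts in this subsection can be found in \cite[Chapter~7]{Sta}. Partitions are padded with zeros. The \emph{dominance order} is defined by $\nu\succeq\bba$ if $\nu_1+\cdots+\nu_i\ge a_1+\cdots+a_i$ for all $i$. For partitions $\nu,\bba$ of $n$, the monomial $x^\bba$ occurs in $s_\nu$ if and only if $\nu\succeq\bba$.

A symmetric function \emph{contains} $s_\ga$ if the coefficient of $s_\ga$ in its Schur expansion is positive. By the \emph{Littlewood--Richardson (LR) rule}, $s_\al s_\be$ is a nonnegative combination of Schur functions, and it contains $s_\ga$ if and only if $\al\subseteq\ga$ and there is an \emph{LR tableau} of shape $\ga/\al$ and type $\be$. This is a semistandard filling with $\be_i$ entries equal to $i$ which satisfies the \emph{ballot condition}: as the rows are read from right to left, beginning with the top row, the letter $i+1$ has never been read more often than $i$.

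The special case $\be=(m)$ is \emph{Pieri's rule}. It says that $s_\al s_{(m)}$ contains $s_\ga$ if and only if $\ga/\al$ is a \emph{horizontal strip} with $m$ boxes, where a horizontal strip is a skew shape with $\ga_{i+1}\le\al_i$ for all $i$.

\subsection{Monomials in the Kronecker product}
The next two lemmas are well known and hold for all $\la,\mu\vdash n$.

\begin{lemma}\label{lem:crit}
Let $\bba=(a_1,\ldots,a_k)$ be a vector of nonnegative integers with sum $n$. Then $x^\bba$ occurs in $s_\la*s_\mu$ if and only if some product $s_{\al^1}\cdots s_{\al^k}$ with $\al^i\vdash a_i$ contains both $s_\la$ and $s_\mu$.
\end{lemma}

\begin{proof}
Put $H=S_{a_1}\times\cdots\times S_{a_k}$. By Frobenius reciprocity, the coefficient of $x^\bba$ is
\[
\langle s_\la*s_\mu,h_\bba\rangle
=\langle\chi^\la\chi^\mu,\operatorname{Ind}_H^{S_n}1\rangle
=\langle\chi^\la|_H,\chi^\mu|_H\rangle
=\sum_{\al^i\vdash a_i}\langle s_\la,s_{\al^1}\cdots s_{\al^k}\rangle\,\langle s_\mu,s_{\al^1}\cdots s_{\al^k}\rangle .
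\]
Every factor in the last sum is nonnegative.
\end{proof}

\begin{lemma}\label{lem:dom}
Suppose that $x_1^{b_1}x_2^{b_2}x_3^{b_3}$ occurs in $s_\la*s_\mu$. Then so does $x^\bba$ for every partition $\bba\vdash n$ with $a_1\le b_1$ and $a_1+a_2\le b_1+b_2$.
\end{lemma}

\begin{proof}
The given monomial occurs in some $s_\nu$ with $g(\la,\mu,\nu)>0$. So $\nu$ dominates the decreasing rearrangement of $(b_1,b_2,b_3)$, which dominates $\bba$. Thus $x^\bba$ occurs in $s_\nu$, and hence in $s_\la*s_\mu$.
\end{proof}

From now on $\ell(\la)\le 3$ and $\ell(\mu)\le2$.

\section{Weyl inequalities and necessity}\label{s:weyl}

We need four instances of Weyl's inequality $\ga_{i+j-1}\le\al_i+\be_j$.

\begin{lemma}\label{lem:weyl}
If $\ell(\al),\ell(\be)\le 2$ and $s_\al s_\be$ contains $s_\ga$, then
\[
\ga_1\le\al_1+\be_1,\qquad \ga_2\le\al_1+\be_2,\qquad \ga_3\le\al_2+\be_2,\qquad \ga_3\le\be_1 .
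\]
\end{lemma}

\begin{proof}
Take an LR tableau of shape $\ga/\al$ and type $\be$; its entries are $1$'s and $2$'s. Row $1$ has only $1$'s, which gives the first inequality. A box of row $i+1$ to the right of column $\al_i$ lies below another box of $\ga/\al$, so it holds a $2$. This gives the next two inequalities. Finally, row $3$ has $\ga_3$ boxes, and by the ballot condition it has no more $2$'s than there are $1$'s in the rows above it. So the tableau has at least $\ga_3$ entries equal to $1$.
\end{proof}

\begin{prop}\label{prop:nec}
If $\bba\vdash n$ and $x^\bba$ occurs in $s_\la*s_\mu$, then \eqref{eq:1}--\eqref{eq:3} hold.
\end{prop}

\begin{proof}
Take a product as in Lemma~\ref{lem:crit} with $k\ge 2$, and let $s_\al$, $s_\be$ be its first two factors, so that $\al\vdash a_1$ and $\be\vdash a_2$. Both $\al$ and $\be$ lie inside $\la\cap\mu$. This gives \eqref{eq:1}, and shows that $\ell(\al),\ell(\be)\le2$.

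The product $s_\al s_\be$ must contain some $s_\si$ with $\si\subseteq\la$ and some $s_\tau$ with $\tau\subseteq\mu$. Both $\si$ and $\tau$ have size $m=\al_1+\al_2+\be_1+\be_2$, and $\si_4=\tau_3=0$. Lemma~\ref{lem:weyl} gives
\begin{align*}
\al_2+\be_2&\le m-\tau_1\le\mu_2, & \al_1+\be_1&\le m-\si_3\le\la_1+\la_2,\\
\al_2+\be_1&\le m-\tau_2\le\mu_1, & \al_1+\al_2+\be_2&\le m-\si_3\le\la_1+\la_2 .
\end{align*}
The two inequalities in the first line add up to \eqref{eq:2}. The two in the second line, together with $\al_1\le\la_1$, add up to \eqref{eq:3}.
\end{proof}

\section{Two-row tableaux and sufficiency}\label{s:int}

Apart from Pieri's rule, the converse uses just one kind of LR tableau.

\begin{lemma}\label{lem:fill}
Let $\ga/\al$ be a skew shape with $m$ boxes, all in two consecutive rows. Suppose that each of these rows has at least $j$ boxes, and that at most $j$ columns have two boxes. Then $s_\al s_{(m-j,j)}$ contains $s_\ga$.
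\end{lemma}

\begin{proof}
Write $2$ in the last $j$ boxes of the lower row and $1$ everywhere else. The columns with two boxes are at the right end of the lower row, so the filling is semistandard. The upper row supplies at least $j$ letters $1$ before any $2$ is read, so the ballot condition holds.
\end{proof}

\begin{prop}\label{prop:suf}
If $\bba\vdash n$ satisfies \eqref{eq:1}--\eqref{eq:3}, then $x^\bba$ occurs in $s_\la*s_\mu$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dom}, it is enough to find $\bbb=(b_1,b_2,b_3)$ such that $x^\bbb$ occurs, $a_1\le b_1$ and $a_1+a_2\le b_1+b_2$.

\smallskip
\noindent\textbf{Case 1:} $\mu_2\le\la_1$. Put
\begin{equation}\label{eq:b}
\al=\la\cap\mu,\qquad \si=(\la_1,\la_2,\min\{\la_3,\mu_2\}),\qquad \bbb=(|\al|,\ |\si|-|\al|,\ n-|\si|).
\end{equation}
Since $\la_2\le n/2\le\mu_1$, we have $\si_2\le\al_1$, and clearly $\si_3\le\al_2$. So $\si/\al$ is a horizontal strip, as is the single row $\la/\si$. By Pieri's rule, $s_\al s_{(b_2)}s_{(b_3)}$ contains $s_\la$. The hypothesis gives $\mu_2\le\al_1$, so $\mu/\al$ is a horizontal strip too. As $s_{(b_2)}s_{(b_3)}$ contains $s_{(b_2+b_3)}$, the same product contains $s_\mu$. Thus $x^\bbb$ occurs by Lemma~\ref{lem:crit}.

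Now $a_1\le b_1$ by \eqref{eq:1}, and $a_1+a_2\le\min\{n,\la_1+\la_2+\mu_2\}=b_1+b_2$ by \eqref{eq:2}.

\smallskip
\noindent\textbf{Case 2:} $d:=\mu_2-\la_1>0$. Then $\la\cap\mu=(\la_1,\la_2)$ and $2d\le n-2\la_1\le\la_3$. For an integer $0\le j\le d$, put
\begin{equation}\label{eq:bj}
\bbb=(\la_1+\la_2-j,\ \la_3-d+2j,\ d-j)
\end{equation}
and consider the partitions
\[
\al=(\la_1,\la_2-j),\qquad \si=(\la_1,\la_2,\la_3-d+j),\qquad \tau=(\mu_1,\la_1+j).
\]
Here $|\al|=b_1$, and $\si$ and $\tau$ are obtained by deleting $b_3$ boxes from the last rows of $\la$ and $\mu$. So $\si/\al$ and $\tau/\al$ both have $b_2$ boxes. The shape $\si/\al$ has $j$ boxes in row $2$, at least $j$ in row $3$, and no others. The shape $\tau/\al$ lies in rows $1$ and $2$, and its columns with two boxes are exactly the $j$ columns $\la_1+1,\ldots,\la_1+j$. Lemma~\ref{lem:fill} therefore applies to both shapes, and $s_\al s_{(b_2-j,j)}$ contains $s_\si$ and $s_\tau$. By Pieri's rule, $s_\al s_{(b_2-j,j)}s_{(b_3)}$ contains $s_\la$ and $s_\mu$. Thus $x^\bbb$ occurs, for each $j$.

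Now choose $j=\min\{d,\ \la_1+\la_2-a_1\}$, which is nonnegative by \eqref{eq:1}. Then $a_1\le b_1$. If $j=d$, then $b_1+b_2=n\ge a_1+a_2$. If $j<d$, then $a_1=b_1$, and since
\[
2b_1+b_2=2\la_1+2\la_2+\la_3-d=2\la_1+\la_2+\mu_1,
\]
inequality \eqref{eq:3} gives $a_2\le b_2$.
\end{proof}

\begin{ex}\label{ex}
Let $\la=(5,4,4)$ and $\mu=(7,6)$, so that $d=1$. For $j=1$ we have $\al=(5,3)$, $\si=\la$ and $\tau=\mu$. Lemma~\ref{lem:fill} produces the two LR tableaux
\[
\ytableausetup{boxsize=1.2em,centertableaux}
\begin{ytableau}
{}&{}&{}&{}&{}\\
{}&{}&{}&1\\
1&1&1&2
\end{ytableau}
\qquad\qquad
\begin{ytableau}
{}&{}&{}&{}&{}&1&1\\
{}&{}&{}&1&1&2
\end{ytableau}
\]
of type $(4,1)$, which give the monomial $x_1^8x_2^5$. The choice $j=0$ gives $x_1^9x_2^3x_3$.
\end{ex}

Propositions~\ref{prop:nec} and~\ref{prop:suf} together prove Theorem~\ref{thm:support}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
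For $k=1$ there is at most one monomial, so let $k\ge2$. Let $Q$ be the convex polytope of all $\bba\in\mathbb{R}_{\ge0}^k$ with coordinate sum $n$ such that
\[
a_i\le|\la\cap\mu|,\qquad a_i+a_j\le\la_1+\la_2+\mu_2,\qquad 2a_i+a_j\le2\la_1+\la_2+\mu_1
\]
for all $i\ne j$. Each left-hand side is largest when $a_i$ and $a_j$ are the largest and second largest coordinates. Since $s_\la*s_\mu$ is symmetric, Theorem~\ref{thm:support} says that $M_k(s_\la*s_\mu)=Q\cap\mathbb{Z}^k$. The convex hull of this set lies in $Q$, so it has no further integer points.
\end{proof}

\section{Positivity of Kronecker coefficients}\label{s:pos}

Call $\nu$ a \emph{maximal constituent} of $s_\la*s_\mu$ if it is maximal in dominance order subject to $g(\la,\mu,\nu)>0$.

\begin{cor}\label{cor:max}
Let $\la,\mu\vdash n$ with $\ell(\la)\le3$ and $\ell(\mu)\le2$. If $\mu_2\le\la_1$, then the only maximal constituent of $s_\la*s_\mu$ is
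\[
(|\la\cap\mu|,\ n-|\la\cap\mu|-c,\ c),\qquad\text{where } c=\max\{0,\la_3-\mu_2\}.
\]
If $d=\mu_2-\la_1>0$, then the maximal constituents are
\[
(\la_1+\la_2-j,\ \la_3-d+2j,\ d-j),\qquad j=0,1,\ldots,d .
\]
\end{cor}

\begin{proof}
A partition $\bba$ is an exponent of $s_\la*s_\mu$ exactly when it is dominated by some $\nu$ with $g(\la,\mu,\nu)>0$. Hence the maximal constituents are the maximal partitions among the exponents. The listed vectors are the exponents $\bbb$ of \eqref{eq:b} and \eqref{eq:bj}. By Proposition~\ref{prop:nec} and the proof of Proposition~\ref{prop:suf}, every partition that is an exponent has its partial sums bounded by those of one of them. It remains to check that the listed vectors are partitions and are pairwise incomparable.

In the first case the bound applies to the decreasing rearrangement of $\bbb$, so $\bbb$ is already weakly decreasing. In the second case, $2d\le\la_3$ gives $b_1-b_2\ge\la_1-2d\ge0$ and $b_2-b_3\ge\la_3-2d\ge0$. As $j$ grows, $b_1$ decreases and $b_1+b_2$ increases, so no two of these partitions are comparable.
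\end{proof}

For Example~\ref{ex} we get $(9,3,1)$ and $(8,5)$, in agreement with the full expansion of that product in \cite[\S3]{PZ}.

\section{Additional remarks}\label{s:final}

\subsection{}
None of the inequalities in Theorem~\ref{thm:support} can be dropped. The triples $(\la;\mu;\bba)$ equal to $(3,1;\,2,2;\,4)$, $(2,2,2;\,5,1;\,3,3)$ and $(2,2,2;\,3,3;\,4,2)$ violate only \eqref{eq:1}, only \eqref{eq:2} and only \eqref{eq:3}, respectively.

\subsection{}
The number of variables plays no role in the proof because every maximal constituent has at most three rows, so that only $a_1$ and $a_2$ are constrained. For longer $\la$ or $\mu$, further parts of $\bba$ can enter the inequalities, and we make no claim about Conjecture~\ref{conj:snp} in that generality.

\end{document}
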